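\documentclass[leqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Step functions and flat Mittag--Leffler modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D40, 16L30, 03E75.}
\keywords{Mittag--Leffler module, $\aleph_1$--projective module, deconstructible class, perfect ring.}

\begin{abstract}
Herbera and Trlifaj proved that the class $\D$ of all flat Mittag--Leffler modules
(1) consists exactly of the $\aleph_1$--projective modules, and (2) is deconstructible only over a right perfect ring.

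We give elementary proofs of both results, over an arbitrary ring. For (2) we use a module of twisted step functions. It lies in $\D$ because it is a directed union of finitely generated free direct summands, and the pigeonhole principle shows that it has no filtration by small modules from $\D$. The argument uses neither (1) nor trees, stationary sets, the functor Ext, or approximation theory.
\end{abstract}

\maketitle

\section{Introduction}

The work of Raynaud and Gruson \cite{RG} shows that a countably generated flat module is projective precisely when it is Mittag--Leffler. Without the bound on the number of generators one obtains a larger class, the class $\D$ of all flat Mittag--Leffler modules. Drinfeld \cite{D} proposed it as a basis for a theory of infinite dimensional vector bundles. This led Herbera and Trlifaj \cite{HT} to two problems:

\smallskip
(1) \, How is a module in $\D$ related to its countably generated submodules?

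\smallskip
(2) \, Is $\D$ deconstructible, that is, can all its members be built by transfinite extensions from a fixed set of them?

\smallskip
They showed that $\D$ is the class of all $\aleph_1$--projective modules \cite[Theorem 2.9]{HT}, and that (2) has a positive answer only over right perfect rings \cite[Corollary 7.3]{HT}. The latter theorem keeps $\D$ out of reach of Hovey's construction of model structures \cite{Ho}. Our main purpose is to give a simple proof of it (Corollary \ref{main}). We also prove the first theorem from the definitions (Theorem \ref{aleph}).

\smallskip
The proof of non--deconstructibility in \cite{HT} builds a module along a ladder system, places it in $\D$ by means of the answer to (1), and then combines the Hill lemma with a stationary set argument. Sl\'avik and Trlifaj \cite{SlT} found a second proof, based on tree modules. Bazzoni and \v S\v tov\'\i\v cek \cite{BS} had used a similar construction with almost disjoint families. The shortest route known to us goes through \v Saroch's stronger theorem that $\D$ is not precovering over a non--right perfect ring \cite[Theorem 3.3]{Sa}; see \cite{T} for an exposition. It has four parts: the construction of an $\aleph_1$--dense system in the tree module, the answer to (1), a count of Ext groups, and the existence of precovers for deconstructible classes closed under transfinite extensions.

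\smallskip
None of these four parts is needed here. Let $Rb_0\supsetneq Rb_1\supsetneq\cdots$ be a chain of principal left ideals with intersection $I$. Every $M\in\D$ satisfies $\bigcap_n Mb_n=MI$. So if $M/N\in\D$, then an element of $M$ which lies in $N+Mb_n$ for all $n$ already lies in $N+MI$. We exhibit a module $S\in\D$ with $\lambda^{\aleph_0}$ elements, distinct modulo $SI$, all of which can be approximated in this way from one submodule of cardinality $\lambda$. A filtration of $S$ by small modules from $\D$ would enlarge that submodule to an $N$ of the same cardinality with $S/N\in\D$. This is impossible when $\lambda^{\aleph_0}>\lambda$. The complete proof consists of Lemma \ref{meet}, Proposition \ref{separable}, Lemmas \ref{transfinite} and \ref{shrink}, and Theorem \ref{nofiltration}.

\smallskip
The closest earlier construction is the tree module of \cite{SlT}. Our generators are given by the same formula, and the comparison of $\lambda$ with $\lambda^{\aleph_0}$ also comes from \cite{BS} and \cite{SlT}. The difference is that we attach a generator to \emph{every} nonempty subset of the index set, and not just to the tails of branches. Almost disjointness then plays no role, and passing to a common refinement of finite partitions proves that $S\in\D$. Without the twisting, $S$ would be a group of step functions of the kind studied by Specker \cite{Sp} and N\"obeling \cite{N}. The use of a chain of principal left ideals against a decomposition into small pieces goes back to Chase \cite{C}. Lemma \ref{shrink} is a weak form of the Hill lemma \cite{Hi}, \cite{ST} (compare also \cite{Cox}), and has a direct proof of a few lines. Lemmas \ref{meet} and \ref{pureproj} are essentially in \cite{RG}, Proposition \ref{countable} is \cite[Proposition 2.2]{HT}, and Lemma \ref{transfinite} follows from \cite[Proposition 1.9]{AH}. We prove all of them. We do not recover the theorem on precovers, and we do not try to minimize the cardinality of $S$.

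\smallskip
Throughout, $R$ is an associative unital ring, modules are right $R$--modules unless stated otherwise, and $\otimes$ means $\otimes_R$. Given a class $\Q$ of left $R$--modules, $M$ is \emph{$\Q$--Mittag--Leffler} if the natural map
$$\rho_M\colon M\otimes\prod_{j\in J}Q_j\to\prod_{j\in J}(M\otimes Q_j)$$
is injective whenever all $Q_j$ belong to $\Q$. It is \emph{Mittag--Leffler} if this holds for the class of all left $R$--modules. We write $\F$ for the class of flat modules and $\D_\Q$ for the class of flat $\Q$--Mittag--Leffler modules. Projective modules belong to $\D$, and $\D\subseteq\D_\Q\subseteq\F$.

Besides basic facts on flatness and purity, the two main theorems use three classical results:
\begin{itemize}
\item (Bass \cite[Theorem P]{B}) $R$ is right perfect, if and only if all flat modules are projective, if and only if $R$ has the descending chain condition on principal left ideals.
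\item (Kaplansky \cite{K}) Projective modules are direct sums of countably generated projective modules.
\item (K\"onig) $\lambda^{\aleph_0}>\lambda$ for each cardinal $\lambda$ of cofinality $\aleph_0$.
\end{itemize}

\section{Intersections, dense systems, and $\aleph_1$--projectivity}\label{dense}

We begin with the one result of this section that is needed for Corollary \ref{main}. If $M$ is flat and $L'\subseteq L$ are left $R$--modules, we regard $M\otimes L'$ as a subgroup of $M\otimes L$.

\begin{Lemma}\label{meet}
Let $M\in\D$, and let $(L_j\mid j\in J)$ be a family of submodules of a left $R$--module $L$. Then $\bigcap_j(M\otimes L_j)=M\otimes\bigcap_jL_j$. In particular, $\bigcap_jMI_j=M(\bigcap_jI_j)$ for any left ideals $I_j$.
\end{Lemma}

\begin{proof}
Put $L'=\bigcap_jL_j$. Since $L/L'$ embeds in $\prod_jL/L_j$ and $M\in\D$, both maps
$$M\otimes (L/L')\to M\otimes\prod_jL/L_j\to\prod_j\big(M\otimes (L/L_j)\big)$$
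are injective. An element of $\bigcap_j(M\otimes L_j)$ has zero image in the last group, hence in the first, so it lies in $M\otimes L'$. The other inclusion is clear.
\end{proof}

Next we show that the Mittag--Leffler property of a direct limit can be tested on sequences.

\begin{Prop}\label{countable}
Let $\Q$ be a class of left $R$--modules and $M=\varinjlim F_i$ the limit of a direct system. Assume that $\varinjlim_n F_{i_n}$ is $\Q$--Mittag--Leffler for each sequence of indices $i_0\le i_1\le\cdots$. Then $M$ is $\Q$--Mittag--Leffler.
\end{Prop}

\begin{proof}
Constant sequences show that each $F_i$ is $\Q$--Mittag--Leffler. Suppose that $0\ne z\in M\otimes\prod_{j}Q_j$ and $\rho_M(z)=0$, where $Q_j\in\Q$. Lift $z$ to some $F_{i_0}\otimes\prod_jQ_j$. For $i\ge i_0$, let $z_i\neq0$ be the image of this lift in $F_i\otimes\prod_jQ_j$, and let $z_i^j$ be its image in $F_i\otimes Q_j$. Given $i_n$, choose $j_n$ with $z_{i_n}^{j_n}\ne0$, which is possible as $\rho_{F_{i_n}}$ is injective. Then choose $i_{n+1}\ge i_n$ with $z_{i_{n+1}}^{j_n}=0$, which is possible as $\rho_M(z)=0$.

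Let $F=\varinjlim_nF_{i_n}$, and let $w_n$ be the image of $z_{i_n}$ in $F_{i_n}\otimes\prod_{k<\omega}Q_{j_k}$. The $w_n$ represent a single element of $F\otimes\prod_{k<\omega}Q_{j_k}$. It is killed by $\rho_F$, so it is zero. Hence $w_n=0$ for some $n$, contrary to $z_{i_n}^{j_n}\ne0$.
\end{proof}

In the opposite direction we need a supply of projective submodules.

\begin{Lemma}\label{pureproj}
Each countable subset $X$ of a module $M\in\D$ lies in a countably generated projective pure submodule of $M$.
\end{Lemma}

\begin{proof}
Write finite tuples from $M$ as rows, so that $M^k=M\otimes R^k$, where $R^k$ is the left module of rows. For a submodule $L\subseteq R^k$, we have $x\in M\otimes L$ if and only if $x=yG$ for a tuple $y$ and a matrix $G$ with rows in $L$. By Lemma \ref{meet} there is a least such $L$, which we call $L(x)$.

Choose inductively tuples $x_n$, of length $k_n$, and matrices $G_n$ with rows in $L(x_n)$, such that $x_n=x_{n+1}G_n$. We are free to append entries to $x_{n+1}$ and zero rows to $G_n$, so we can make each element of $X$ occur in some $x_n$. Let $F_n$ be the free module of columns of length $k_n$, and view $G_n$ and $x_n$ as maps $F_n\to F_{n+1}$ and $F_n\to M$. Put $P=\varinjlim F_n$, with canonical maps $v_n\colon F_n\to P$. The $x_n$ induce a map $u\colon P\to M$ whose image contains $X$.

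We show that $u$ is a pure monomorphism. Let $Q$ be a left $R$--module, and let the column $q\in Q^{k_n}=F_n\otimes Q$ have zero image in $M\otimes Q$. Put $K=\{r\in R^{k_n}\mid rq=0\}$. As $M$ is flat, $x_n\in M\otimes K$. Thus $L(x_n)\subseteq K$ and $G_nq=0$. So $u\otimes Q$ is injective.

It remains to split an arbitrary epimorphism $p\colon Y\to P$. From $x_n=x_{n+2}G_{n+1}G_n$ and the minimality of $L(x_n)$ we get $G_n=H_nG_{n+1}G_n$ for some matrix $H_n$. We define maps $h_n\colon F_n\to Y$ with $ph_n=v_n$ for $n\ge1$, starting from any such $h_1$. Given $h_{n+1}$, take any $h\colon F_{n+2}\to Y$ with $ph=v_{n+2}$, and put
$$h_{n+2}=h+(h_{n+1}-hG_{n+1})H_n.$$
Then $ph_{n+2}=v_{n+2}$ and $h_{n+2}G_{n+1}G_n=h_{n+1}G_n$. So the maps $h_{n+1}G_n\colon F_n\to Y$ are compatible, and they induce a section of $p$.
\end{proof}

\begin{Def}
Let $\kappa$ be a regular uncountable cardinal. Following \cite{EM} and \cite{HT}, a directed set $\C$ of submodules of $M$ is \emph{$\kappa$--dense} if it contains the union of each of its well--ordered chains of length $<\kappa$, and each subset of $M$ of cardinality $<\kappa$ lies in a member of $\C$. The module $M$ is \emph{$\kappa$--projective} if some such $\C$ consists of $<\kappa$--generated projective modules.
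\end{Def}

\begin{Th}\label{aleph}
Let $R$ be a ring and $M$ a module.
\begin{itemize}
\item[(i)] $M\in\D$ if and only if $M$ is $\aleph_1$--projective.
\item[(ii)] If $M$ is $\kappa$--projective for a regular uncountable cardinal $\kappa$, then $M\in\D$.
\end{itemize}
\end{Th}

\begin{proof}
A $\kappa$--projective module is a directed union of projective modules, so it is flat. It is Mittag--Leffler by Proposition \ref{countable}. This proves (ii) and one half of (i).

Let $M\in\D$, and let $\C$ be the set of its countably generated projective pure submodules. By Lemma \ref{pureproj}, each countable subset of $M$ lies in a member of $\C$, so $\C$ is directed. The union $U$ of a countable chain in $\C$ is countably generated and pure in $M$. Purity makes $U$ flat and $\rho_U$ a restriction of $\rho_M$, so $U\in\D$. Lemma \ref{pureproj}, applied to a countable generating set of $U$, shows that $U\in\C$.
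\end{proof}

\section{Constructing large modules from step functions}\label{steps}

We now turn to problem (2), and first define the test module.

\begin{Notation}\label{construction}
Fix elements $a_0,a_1,\ldots$ of $R$ and an infinite cardinal $\lambda$. For $m\le n<\omega$ put $a_{n,m}=a_{n-1}\cdots a_m$, with $a_{m,m}=1$. Let $T=\omega\times\lambda$. The \emph{level} of $t=(n,\alpha)\in T$ is $\ell(t)=n$. For a nonempty subset $A\subseteq T$, let $\ell(A)$ be the least level of an element of $A$, and define $u_A\in R^T$ by
$$u_A(t)=\begin{cases}a_{\ell(t),\ell(A)}&\text{if }t\in A,\\ 0&\text{if }t\notin A.\end{cases}$$
Let $S$ be the submodule of the right module $R^T$ generated by all the $u_A$.
\end{Notation}

When all $a_n$ equal $1$, $u_A$ is the characteristic function of $A$, and $S$ consists of the functions with finitely many values. In general, if $A$ is the disjoint union of nonempty sets $B_1,\dots,B_k$, then evaluation at each $t\in T$ gives
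\begin{equation}\label{refine}
u_A=\sum_{i=1}^k u_{B_i}\,a_{\ell(B_i),\ell(A)}.
\end{equation}

\begin{Prop}\label{separable}
Each finite subset of $S$ lies in a finitely generated free direct summand of $S$. Consequently, $S\in\D$.
\end{Prop}

\begin{proof}
The given subset lies in the span of finitely many $u_A$. Take a finite partition $\pi$ of $T$ such that each of these sets $A$ is a union of blocks. By (\ref{refine}), the subset lies in $S_\pi=\sum_{B\in\pi}u_BR$. In each block $B$ pick a point $t_B$ of least level. Then $u_B(t_B)=1$, while $u_B$ vanishes on the other blocks. So the $u_B$ form a basis of $S_\pi$, and $x\mapsto\sum_{B\in\pi}u_B\,x(t_B)$ is a projection of $S$ onto $S_\pi$.

Thus $S$ is a directed union of free modules, and is flat. Each element of $S\otimes\prod_jQ_j$ comes from some $S_\pi\otimes\prod_jQ_j$. Since $\rho_{S_\pi}$ is injective and $S_\pi$ is a direct summand of $S$, the map $\rho_S$ is injective.
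\end{proof}

\section{Non--deconstructibility of flat Mittag--Leffler modules}\label{nondec}

\begin{Def}
A \emph{filtration} of $M$ is an increasing chain $(M_\alpha\mid\alpha\le\sigma)$ of submodules with $M_0=0$, $M_\sigma=M$, and $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ at limit ordinals. Its \emph{factors} are the modules $M_{\alpha+1}/M_\alpha$. A class $\mathcal A$ is \emph{deconstructible} if there is a cardinal $\kappa$ such that each module in $\mathcal A$ has a filtration whose factors are $<\kappa$--presented modules from $\mathcal A$.
\end{Def}

We need two short lemmas on filtrations. Taking for $\Q$ the class of all left $R$--modules gives the case $\D_\Q=\D$.

\begin{Lemma}\label{transfinite}
If $M$ has a filtration $(M_\alpha\mid\alpha\le\sigma)$ with factors in $\D_\Q$, then $M\in\D_\Q$.
\end{Lemma}

\begin{proof}
Flatness is preserved by extensions and directed unions, so each $M/M_\alpha$ is flat. Hence $M$ is flat and each $M_\alpha$ is pure in $M$. Let $V=\prod_jQ_j$ with $Q_j\in\Q$, and suppose that $0\ne z\in M\otimes V$ and $\rho_M(z)=0$. The least ordinal $\beta$ with $z\in M_\beta\otimes V$ is a successor, say $\beta=\alpha+1$. By purity, $\rho_{M_\beta}(z)=0$. As $M_\beta/M_\alpha$ is $\Q$--Mittag--Leffler, $z$ has zero image in $(M_\beta/M_\alpha)\otimes V$. So $z\in M_\alpha\otimes V$, a contradiction.
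\end{proof}

\begin{Lemma}\label{shrink}
Let $\lambda\ge|R|$ be an infinite cardinal. Assume that $M$ has a filtration $(M_\alpha\mid\alpha\le\sigma)$ whose factors belong to $\D_\Q$ and have cardinality $\le\lambda$. Then each subset $X\subseteq M$ with $|X|\le\lambda$ lies in a submodule $N$ such that $|N|\le\lambda$ and $M/N\in\D_\Q$.
\end{Lemma}

\begin{proof}
For each $\alpha<\sigma$ fix a set $C_\alpha$ of coset representatives for $M_{\alpha+1}/M_\alpha$. Each nonzero $x\in M$ lies in $M_{\alpha+1}\setminus M_\alpha$ for a unique $\alpha=\alpha(x)$. Let $N_0$ be generated by $X$, and $N_{k+1}$ by $N_k$ together with all $C_{\alpha(x)}$ for $0\ne x\in N_k$. Then $N=\bigcup_{k<\omega}N_k$ has cardinality $\le\lambda$.

The modules $(M_\alpha+N)/N$ form a filtration of $M/N$ with factors isomorphic to
$$M_{\alpha+1}/\big(M_\alpha+(M_{\alpha+1}\cap N)\big).$$
If $M_{\alpha+1}\cap N\subseteq M_\alpha$, this is $M_{\alpha+1}/M_\alpha$. Otherwise $C_\alpha\subseteq N$, and it is zero. Now Lemma \ref{transfinite} applies.
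\end{proof}

\begin{Th}\label{nofiltration}
Let $R$ be a ring which is not right perfect, and $\lambda\ge|R|$ a cardinal of cofinality $\aleph_0$. Then there is a module $S\in\D$ having no filtration whose factors belong to $\D$ and have cardinality $\le\lambda$.
\end{Th}

\begin{proof}
By Bass' theorem there is a chain $Rb_0\supsetneq Rb_1\supsetneq\cdots$, and we may take $b_0=1$. Put $I=\bigcap_nRb_n$, so that no $b_n$ belongs to $I$. Write $b_{n+1}=a_nb_n$, and let $S$ be the module of Notation \ref{construction}. Then $a_{n,0}=b_n$, and $S\in\D$ by Proposition \ref{separable}.

Suppose that $S$ has such a filtration. Lemma \ref{shrink} gives a submodule $N$ containing $u_{\{t\}}$ for all $t\in T$, with $|N|\le\lambda$ and $S/N\in\D$. For a function $\eta\colon\omega\to\lambda$, put
$$A_{\eta,n}=\{(k,\eta(k))\mid k\ge n\}\qquad\text{and}\qquad y_\eta=u_{A_{\eta,0}}.$$
By (\ref{refine}), for every $n<\omega$,
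\begin{equation}\label{tail}
y_\eta=\sum_{k<n}u_{\{(k,\eta(k))\}}\,b_k+u_{A_{\eta,n}}\,b_n\in N+Sb_n.
\end{equation}
Lemma \ref{meet}, applied to $S/N$ and the left ideals $Rb_n$, yields $y_\eta\in N+SI$.

There are $\lambda^{\aleph_0}>|N|$ functions $\eta$, so $y_\eta-y_\zeta\in SI$ for some $\eta\ne\zeta$. Since $I$ is a left ideal, all values of $y_\eta-y_\zeta$ lie in $I$. But if $\eta(n)\ne\zeta(n)$, then its value at $(n,\eta(n))$ is $b_n\notin I$, a contradiction.
\end{proof}

This settles problem (2).

\begin{Cor}\label{main}
For any ring $R$, the class $\D$ is deconstructible if and only if $R$ is right perfect.
\end{Cor}

\begin{proof}
If $R$ is right perfect, then $\D$ is the class of projective modules, which is deconstructible by Kaplansky's theorem. Otherwise, given $\kappa$, apply Theorem \ref{nofiltration} to a cardinal $\lambda\ge\kappa+|R|$ of cofinality $\aleph_0$. All $<\kappa$--presented modules have cardinality $\le\lambda$.
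\end{proof}

\begin{Remark}
By Proposition \ref{separable}, $S$ is flat and separable. So over a non--right perfect ring, no subclass of $\D$ containing all flat separable modules is deconstructible. This applies, for instance, to the class of flat strict Mittag--Leffler modules.
\end{Remark}

In \cite{HT}, Corollary \ref{main} is derived from a relative statement, \cite[Corollary 7.2]{HT}. We close by showing that step functions handle the classes $\D_\Q$ as well. Here we use two more known facts: each flat module is a direct limit of finitely generated free modules \cite{L}, and $\F$ is deconstructible \cite{BEE}.

\begin{Th}\label{relative}
Let $R$ be a ring and $\Q$ a class of left $R$--modules. Then $\D_\Q$ is deconstructible if and only if $\D_\Q=\F$.
\end{Th}

\begin{proof}
Assume that $\D_\Q\ne\F$. By Proposition \ref{countable}, there is a direct system $(F_n,\ f_{n,m}\colon F_m\to F_n\mid m\le n<\omega)$ of finitely generated free modules whose limit is not $\Q$--Mittag--Leffler. After discarding finitely many terms, we obtain $V=\prod_jQ_j$, with $Q_j\in\Q$, and $z\in F_0\otimes V$ with the following property. All the elements $z_n=(f_{n,0}\otimes V)(z)$ are nonzero, but for each $j$ the image $z_n^j$ of $z_n$ in $F_n\otimes Q_j$ is zero for large $n$.

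Let $\lambda\ge|R|+|V|$ be any cardinal of cofinality $\aleph_0$. We repeat Notation \ref{construction} with $f_{n,m}$ in place of $a_{n,m}$. Thus $u_A\colon F_{\ell(A)}\to\prod_{t\in T}F_{\ell(t)}$ is now the map whose $t$--th component is $f_{\ell(t),\ell(A)}$ for $t\in A$ and zero otherwise, and $S$ is the sum of the images of all $u_A$. Formula (\ref{refine}) holds as an identity of maps. So does the proof of Proposition \ref{separable}, with $S_\pi=\sum_{B\in\pi}\operatorname{Im}u_B\cong\bigoplus_{B\in\pi}F_{\ell(B)}$ and the projection $x\mapsto\sum_{B\in\pi}u_B(x(t_B))$. Hence $S\in\D\subseteq\D_\Q$.

If $\D_\Q$ were deconstructible, then for $\lambda$ large enough Lemma \ref{shrink} would give $N\subseteq S$ containing the images of all $u_{\{t\}}$, with $|N|\le\lambda$ and $S/N\in\D_\Q$. For $\eta\colon\omega\to\lambda$, put $y_\eta=(u_{A_{\eta,0}}\otimes V)(z)\in S\otimes V$. As in (\ref{tail}), $u_{A_{\eta,0}}$ agrees with $u_{A_{\eta,n}}f_{n,0}$ modulo $N$. So the image of $y_\eta$ in $(S/N)\otimes Q_j$ is an image of $z_n^j$ for every $n$, and is therefore zero. Since $S/N$ is $\Q$--Mittag--Leffler, $y_\eta$ lies in the image of $N\otimes V$, which has cardinality $\le\lambda$. However, the $\lambda^{\aleph_0}$ elements $y_\eta$ are distinct. Indeed, if $\eta(n)\ne\zeta(n)$, then the projection to the coordinate $(n,\eta(n))$, tensored with $V$, sends $y_\eta$ to $z_n\ne0$ and $y_\zeta$ to $0$. So $\D_\Q$ is not deconstructible. The converse is the deconstructibility of $\F$.
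\end{proof}

\end{document}
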